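\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{{\restriction}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Convex sets and squares]{Convex sets and squares of Kunen--Shelah spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a Banach space is hereditarily Lindel\"of in its weak topology, then each of its closed convex sets is an intersection of countably many closed half-spaces. We settle the converse problem. Assuming $\bb=\omega_1$, we construct a space $C(K)$ that has this property of convex sets and is not even weakly Lindel\"of. Its square does not have the property. The same method gives a Banach space with no uncountable biorthogonal system whose square has one. In the other direction, we prove in ZFC that the converse does hold when the property of convex sets is required of all finite powers.
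\end{abstract}

\maketitle

\section{Introduction}

A nonseparable Banach space need not contain an uncountable biorthogonal system. The first examples were found by Kunen under the Continuum Hypothesis (see \cite{Neg}) and by Shelah \cite{Sh} under $\diamondsuit$. Todorcevic \cite{TPP} obtained one from the weaker assumption $\bb=\omega_1$. Some assumption is needed, since under Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system \cite{TBio}.

These examples resemble separable spaces in many other ways. Granero, Jim\'enez, Montesinos, Moreno and Plichko \cite{GJMMP} arranged such resemblances into a scale of \emph{Kunen--Shelah properties}. We are concerned with the following part of it, in which each property implies the next.
\begin{enumerate}
\item[(a)] All finite powers of $X$ are weakly hereditarily Lindel\"of.
\item[(b)] $X$ is weakly hereditarily Lindel\"of.
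\item[(c)] $X$ has no convex right-separated $\omega_1$-sequence.
\item[(d)] $X$ has no uncountable biorthogonal system.
\end{enumerate}
We call (c) the \emph{convex Kunen--Shelah property}. It has many equivalent forms. By \cite{GJMMP}, it holds if and only if $X$ has no $\omega_1$-polyhedron, if and only if every equivalent dual ball is weak$^*$ separable, if and only if every convex subset of $X^*$ is weak$^*$ separable. It also says that every closed convex set is an intersection of countably many closed half-spaces (see \cite{BV}).

The lower part of the scale is known not to collapse. L\'opez-Abad and Todorcevic \cite{LAT} used forcing to build spaces that satisfy (d) and have uncountable almost biorthogonal systems, so that they fail (c). Such spaces were later obtained from construction schemes \cite{TCS,Lo}. To our knowledge it has remained open whether (c) implies (b), or even that $X$ is weakly Lindel\"of. Property (c) does imply Corson's property (C), the convex form of the Lindel\"of property \cite{GJMMP}. Our first result answers both questions. The terms in it are defined in Section~\ref{sec.prelim}.

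\begin{theo}\label{th.convex}
Assume $\bb=\omega_1$. There is a scattered compact space $K$ such that
\begin{enumerate}
\item $C(K)$ has the convex Kunen--Shelah property;
\item $C(K)$ has an uncountable subset that is closed and discrete in the weak topology, so $C(K)$ is not weakly Lindel\"of;
\item the dual ball of $C(K)$ has an uncountable weak$^*$ discrete subset;
\item $C(K)\times C(K)$ has an uncountable $\frac12$-biorthogonal system, so it fails the convex Kunen--Shelah property.
\end{enumerate}
\end{theo}

Together with \cite{TBio}, this shows that the implication from (c) to (b) is independent of ZFC, provided Martin's Maximum is consistent. It also shows that (c) need not pass to squares, and so need not be a three-space property. The same is true of (d).

\begin{theo}\label{th.bio}
Assume $\bb=\omega_1$. There is a Banach space $X$ with no uncountable biorthogonal system such that $X\times X$ has an uncountable biorthogonal system.
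\end{theo}

The failure of (c) in a finite power is a necessary feature of any example separating (b) from (c). This follows from our last result, which needs no additional axioms.

\begin{theo}\label{th.powers}
All finite powers of a Banach space $X$ have the convex Kunen--Shelah property if and only if all finite powers of $X$ are weakly hereditarily Lindel\"of. In particular, {\upshape(a)}, {\upshape(b)} and {\upshape(c)} are equivalent when $X\times X$ embeds isomorphically into $X$.
\end{theo}

Both examples are spaces of vector-valued functions on a variant of the locally compact space of \cite[Chapter 2]{TPP}. The fibres are glued by linear operators, which we select with Todorcevic's square-bracket operation \cite{TPairs,TWalks}. Questions about uncountable sequences then become questions about a single fibre. In Theorem~\ref{th.convex} the effect is to split points into three. Splitting points into finitely many was used for a related purpose by Brech and Koszmider \cite{BK}. In Theorem~\ref{th.bio} the operators come from a biorthogonal system in $\ell_2$ of the kind introduced by Larson and Wogen \cite{LW} and analysed by Katavolos, Lambrou and Papadakis \cite{KLP}.

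\section{Preliminaries}\label{sec.prelim}

All Banach spaces are real. For a finite set $a\subset\omega_1$, we write $a(0),a(1),\dots$ for its elements in increasing order. We write $a<b$ when every element of $a$ is below every element of $b$.

\begin{defi}
A sequence $(x_\xi)_{\xi<\omega_1}$ in a Banach space $X$ is \emph{convex right-separated} if
$$x_\xi\notin\overline{\operatorname{conv}}\{x_\eta:\eta>\xi\}\quad\text{for all }\xi<\omega_1.$$
For $0\le\theta<1$, a family $(x_\xi,\mu_\xi)$ in $X\times X^*$ is a \emph{$\theta$-biorthogonal system} if $\mu_\xi(x_\xi)=1$ and $|\mu_\xi(x_\eta)|\le\theta$ for $\xi\ne\eta$. It is \emph{biorthogonal} if $\theta=0$.
\end{defi}

The vectors of a $\theta$-biorthogonal system of length $\omega_1$ are convex right-separated. For the rest of this section we assume $\bb=\omega_1$.

\subsection{Pairs of countable ordinals}

Fix a sequence $(f_\alpha)_{\alpha<\omega_1}$ in $\omega^\omega$ that is strictly increasing and unbounded in the order of eventual dominance. For $\alpha\ne\beta$ let
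$$\Delta(\alpha,\beta)=\min\{n:f_\alpha(n)\ne f_\beta(n)\}.$$
Code $f_\alpha$ by the binary sequence $r_\alpha=1^{f_\alpha(0)}\,0\,1^{f_\alpha(1)}\,0\cdots$. The $r_\alpha$ are distinct, and $\Delta(\alpha,\beta)\ge n$ implies $r_\alpha\rs n=r_\beta\rs n$.

Fix also injections $e_\beta:\beta\to\omega$ $(\beta<\omega_1)$ such that $e_\alpha$ and $e_\beta\rs\alpha$ differ in finitely many places whenever $\alpha<\beta$. These exist in ZFC (see \cite{TWalks}). For each $\delta<\omega_1$ there are only countably many functions of the form $e_\beta\rs\delta$. Following \cite{TPP} and \cite{TPairs,TWalks}, put
\begin{align*}
H(\beta)&=\{\alpha<\beta: e_\beta(\alpha)\le f_\beta(\Delta(\alpha,\beta))\},\\
[\alpha\beta]&=\min\bigl(\{\gamma\in[\alpha,\beta):e_\beta(\gamma)\le\Delta(\alpha,\beta)\}\cup\{\beta\}\bigr)\qquad(\alpha<\beta).
\end{align*}

Let $\calS$ be a nonempty countable set. There are countably many locally constant maps $2^\omega\to\calS$. List them as $(\varphi_\delta)_{\delta<\omega_1}$, with each map occurring on a stationary set, and define
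$$P_{\alpha\beta}=\varphi_{[\alpha\beta]}(r_\beta)\in\calS\qquad(\alpha<\beta).$$
The next proposition combines the usual arguments for $H$ and for the square bracket.

\begin{prop}\label{pr.pairs}
Let $m\ge1$ and let $\calA$ be an uncountable family of pairwise disjoint $m$-element subsets of $\omega_1$. Let $S_0,\dots,S_{m-1}\in\calS$ and $N<\omega$. Then there are $a<b$ in $\calA$ such that for all $i<m$
$$a(i)\in H(b(i)),\qquad \Delta(a(i),b(i))\ge N,\qquad P_{a(i)b(i)}=S_i.$$
\end{prop}

\begin{proof}
Shrinking $\calA$, we may assume that there are pairwise incomparable $s_0,\dots,s_{m-1}\in2^{<\omega}$ with $s_i\subset r_{b(i)}$ for all $b\in\calA$ and $i<m$. Let $\varphi$ be a locally constant map taking the value $S_i$ on all extensions of $s_i$.

For $t=(t_i)_{i<m}\in(\omega^{<\omega})^m$ let
$$\calA_t=\{b\in\calA:t_i\subset f_{b(i)}\text{ for all }i<m\}.$$
There is a closed unbounded set of limit ordinals $\delta$ such that, for every $t$,
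\begin{enumerate}
\item[(i)] if $\calA_t$ is countable, then all its members are subsets of $\delta$;
\item[(ii)] if $\calA_t$ is uncountable and $\gamma<\delta$, then some member of $\calA_t$ is a subset of $(\gamma,\delta)$.
\end{enumerate}
Choose such a $\delta$ with $\varphi_\delta=\varphi$. Take an uncountable $\calB\subset\calA$ of sets lying above $\delta$ on which $e^i=e_{b(i)}\rs(\delta+1)$ does not depend on $b$, for each $i<m$. Increase $N$ so that $N\ge e^i(\delta)$ for all $i$. Then shrink $\calB$ so that $f_{b(i)}\rs N$ does not depend on $b$ either.

For $b\in\calB$, the function $\min_{i<m}f_{b(i)}$ is eventually equal to $f_{b(0)}$. These functions therefore form an unbounded family. So there are $n<\omega$ and $b_k\in\calB$ $(k<\omega)$ such that $f_{b_k(i)}(n)\to\infty$ for every $i<m$. Passing to a subsequence, we may assume that for each $i<m$ and $l\le n$ the sequence $(f_{b_k(i)}(l))_k$ is constant or tends to infinity. Let $n_i$ be the least $l$ for which it tends to infinity. Then $n_i\ge N$, and $t_i=f_{b_k(i)}\rs n_i$ does not depend on $k$.

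By (i), $\calA_t$ is uncountable. By (ii), there is $a\in\calA_t$ contained in $\delta$ and lying above the finite set
$$\{\gamma<\delta:e^i(\gamma)\le n_i\text{ for some }i<m\}.$$
Let $b=b_k$, where $k$ is so large that
$$f_{b(i)}(n_i)>\max\{f_{a(i)}(n_i),\,e^i(a(i))\}\quad\text{for all }i<m.$$
Then $\Delta(a(i),b(i))=n_i$ and $a(i)\in H(b(i))$. Moreover $e^i(\delta)\le n_i$, while $e^i(\gamma)>n_i$ for $\gamma\in[a(i),\delta)$. Hence $[a(i)b(i)]=\delta$ and $P_{a(i)b(i)}=\varphi(r_{b(i)})=S_i$.
\end{proof}

\subsection{The base space}

Let $B$ be the disjoint union of $2^{<\omega}$ and $\omega_1$. We call the elements of $2^{<\omega}$ \emph{nodes}. For $\gamma<\omega_1$, let $B_\gamma$ consist of all nodes and all ordinals below $\gamma$. For a node $t$ put
$$C_t=\{s\in2^{<\omega}:t\subseteq s\}\cup\{\alpha<\omega_1:t\subset r_\alpha\}.$$

For each $n$, only finitely many $\alpha\in H(\beta)$ have $\Delta(\alpha,\beta)\le n$. So only finitely many $r_\alpha$ with $\alpha\in H(\beta)$ split from $r_\beta$ at any given level. We can therefore choose nodes $t_{\alpha\beta}\subset r_\alpha$ $(\alpha\in H(\beta))$ that are pairwise incomparable and are not initial segments of $r_\beta$. For each $n$, all but finitely many of them extend $r_\beta\rs n$. Define recursively
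\begin{equation}\label{eq.U}
U_\beta=\{\beta\}\cup\{r_\beta\rs n:n<\omega\}\cup\bigcup_{\alpha\in H(\beta)}(U_\alpha\cap C_{t_{\alpha\beta}}).
\end{equation}
This is a disjoint union, and $U_\beta\subset B_{\beta+1}$. Put $U_\beta[n]=U_\beta\cap C_{r_\beta\rs n}$. Call $O\subset B$ open if for every ordinal $\beta\in O$ there is $n$ with $U_\beta[n]\subset O$.

\begin{prop}\label{pr.base}
The space $B$ is locally compact and Hausdorff. The nodes are isolated, the sets $C_t$ are clopen, and the sets $U_\beta$ are compact and open. The sets $U_\beta[n]$ form a base at $\beta$. In particular $r_\beta\rs n\to\beta$.
\end{prop}

\begin{proof}
The assertions about nodes and about $C_t$ follow from the definition. The sets $C_t$ separate points, so $B$ is Hausdorff. Suppose $U_\alpha$ is compact and open for all $\alpha<\beta$. Then $U_\beta$ is open by \eqref{eq.U}, so the sets $U_\beta[n]$ form a base at $\beta$. For each $n$, the set $U_\beta\setminus U_\beta[n]$ is covered by finitely many nodes $r_\beta\rs k$ and finitely many of the compact sets $U_\alpha\cap C_{t_{\alpha\beta}}$ in \eqref{eq.U}. Hence $U_\beta$ is compact.
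\end{proof}

\subsection{Spaces of sections}\label{sub.sections}

Suppose we are given a separable Banach space $V$, a countable set $\calS$ of operators on $V$ of norm at most $1$, and a sequence $(R_n)_{n<\omega}$ in $\calS$. Let $P_{\alpha\beta}\in\calS$ be as above. For $p\in B$, define operators $Q_{p\beta}$ on $V$ by recursion on $\beta$:
$$
Q_{p\beta}=\begin{cases}
I&\text{if }p=\beta,\\
R_n&\text{if }p=r_\beta\rs n,\\
Q_{p\alpha}P_{\alpha\beta}&\text{if }p\in U_\alpha\cap C_{t_{\alpha\beta}},\ \alpha\in H(\beta),\\
0&\text{if }p\notin U_\beta.
\end{cases}
$$
All of them have norm at most $1$, and
\begin{gather}
Q_{\alpha\beta}=P_{\alpha\beta}\quad\text{if }\alpha\in H(\beta),\label{eq.QP}\\
Q_{p\beta}\text{ is $0$ or a nonempty product of members of $\calS$ if }p\ne\beta.\label{eq.Q}
\end{gather}

\begin{defi}
The \emph{space of sections} $X$ consists of the bounded functions $x:B\to V$ that vanish at infinity and satisfy
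\begin{equation}\label{eq.section}
\lim_{p\to\beta}\|x(p)-Q_{p\beta}x(\beta)\|=0
\end{equation}
for all $\beta<\omega_1$. We give it the supremum norm.
\end{defi}

These conditions are preserved by uniform limits, so $X$ is a Banach space. For $\beta<\omega_1$ and $v\in V$ define $u_\beta(v):B\to V$ by
$$u_\beta(v)(p)=Q_{p\beta}v.$$
Then $u_\beta(v)\in X$, by induction on $\beta$. Indeed, it vanishes off the compact open set $U_\beta$ and satisfies \eqref{eq.section} at $\beta$ by definition. Every other ordinal in $U_\beta$ lies in an open set $U_\alpha\cap C_{t_{\alpha\beta}}$, on which $u_\beta(v)$ agrees with $u_\alpha(P_{\alpha\beta}v)$.

\begin{prop}\label{pr.dual}
Every $\mu\in X^*$ has a representation
$$\mu(x)=\sum_{p\in B}\psi_p(x(p)),\quad\text{where }\psi_p\in V^*\text{ and }\sum_{p\in B}\|\psi_p\|<\infty.$$
\end{prop}

\begin{proof}
Write $\ev_p(x)=x(p)$ and put
$$Z_p=\{\psi\circ\ev_p:\psi\in V^*,\ \|\psi\|\le1\},\qquad Z=\bigcup_{p\in B}Z_p.$$
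Each $Z_p$ is weak$^*$ compact. To see that $Z$ is too, consider the weak$^*$ limit of a family $\psi_i\circ\ev_{p_i}$ in $Z$ along an ultrafilter. Let $p$ be the limit of $p_i$ in the one-point compactification of $B$. If $p=\infty$, the limit functional is $0$. If $p$ is a node, it lies in $Z_p$. If $p=\beta$, then by \eqref{eq.section} it is $\psi\circ\ev_\beta$, where $\psi$ is the weak$^*$ limit of $\psi_i\circ Q_{p_i\beta}$.

Thus $X$ embeds isometrically into $C(Z)$, and $\mu$ is represented by a Radon measure $\nu$ on $Z$. The sets
$$O_\beta=\{z\in Z:z(u_\gamma(v))\ne0\text{ for some }\gamma\le\beta,\ v\in V\}$$
are open and increase with $\beta$. Since $U_\gamma\subset B_{\gamma+1}$, the set $O_\beta$ is covered by the countably many $Z_p$ with $p\in B_{\beta+1}$. Since $u_\beta(v)(\beta)=v$, it contains $Z_\beta\setminus\{0\}$. By inner regularity, some $O_\beta$ has the same $|\nu|$-measure as the union of all of them. The complement of this union is covered by the $Z_t$ for nodes $t$. So $\nu$ is carried by countably many pairwise disjoint Borel sets $W_p\subset Z_p$.

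The functional $x\mapsto\int_{W_p}z(x)\,d\nu(z)$ is bounded in absolute value by $|\nu|(W_p)\|x(p)\|$. By the Hahn--Banach theorem it equals $\psi_p\circ\ev_p$ for some $\psi_p$ with $\|\psi_p\|\le|\nu|(W_p)$.
\end{proof}

The main property of $X$ is that, in any uncountable sequence, a later vector imitates an earlier one after prescribed operators have been applied to its coordinates.

\begin{prop}\label{pr.main}
Let $x_\xi\in X$ and $\mu_\xi\in X^*$ for $\xi<\omega_1$, and let $(\psi_{\xi,p})_{p\in B}$ represent $\mu_\xi$ as in Proposition~\ref{pr.dual}. For every $\eps>0$ there is $\gamma_0<\omega_1$ with the following property. Whenever $\gamma_0\le\gamma<\omega_1$ and $S_{\xi,\alpha}\in\calS$ $(\xi,\alpha<\omega_1)$, there are $\gamma<\xi<\eta$ such that $\mu_\xi(x_\eta)$ differs by less than $\eps$ from
\begin{equation}\label{eq.main}
\sum_{p\in B_\gamma}\psi_{\xi,p}\bigl(x_\xi(p)\bigr)+\sum_{\alpha\ge\gamma}\psi_{\xi,\alpha}\bigl(S_{\xi,\alpha}x_\xi(\alpha)\bigr).
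\end{equation}
\end{prop}

\begin{proof}
Choose an uncountable $\Gamma\subset\omega_1$ and $M>0$ such that $\|x_\xi\|\le M$ and $\sum_p\|\psi_{\xi,p}\|\le M$ for $\xi\in\Gamma$. Let $\tau=\eps/(5M)$, and choose finite sets $D_\xi\subset B$ with $\sum_{p\notin D_\xi}\|\psi_{\xi,p}\|<\tau$. By the $\Delta$-system lemma we may assume that $D_\xi=D\cup a_\xi$ for $\xi\in\Gamma$, where $D$ is fixed, the sets $a_\xi\subset\omega_1$ have the same size $m$, and $a_\xi<a_\eta$ for $\xi<\eta$. Take $\gamma_0$ with $D\subset B_{\gamma_0}$.

Let $\gamma$ and $(S_{\xi,\alpha})$ be given. Since $V$ is separable and $\calS$ is countable, we can shrink $\Gamma$ to an uncountable set and find $N<\omega$ and $S_i\in\calS$ such that, for all $\xi,\eta\in\Gamma$ and $i<m$,
\begin{enumerate}
\item[(i)] $\xi$ and $a_\xi$ lie above $\gamma$, and $S_{\xi,a_\xi(i)}=S_i$;
\item[(ii)] $\|x_\xi(p)-x_\eta(p)\|<\tau$ for $p\in D$;
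\item[(iii)] $\|x_\xi(a_\xi(i))-x_\eta(a_\eta(i))\|<\tau$;
\item[(iv)] $\|x_\eta(p)-Q_{p\beta}x_\eta(\beta)\|<\tau$ for $\beta\in a_\eta$ and $p\in U_\beta[N]$.
\end{enumerate}
If $m=0$, take any $\xi<\eta$ in $\Gamma$. Otherwise take $\xi<\eta$ in $\Gamma$ such that $a_\xi,a_\eta$ satisfy the conclusion of Proposition~\ref{pr.pairs}. For $\alpha=a_\xi(i)$ and $\beta=a_\eta(i)$ we then have $\alpha\in U_\beta[N]$, and $Q_{\alpha\beta}=S_i$ by \eqref{eq.QP}. So (iii) and (iv) give
$$\|x_\eta(\alpha)-S_{\xi,\alpha}x_\xi(\alpha)\|<2\tau.$$
Compare $\mu_\xi(x_\eta)=\sum_p\psi_{\xi,p}(x_\eta(p))$ with \eqref{eq.main} term by term. The terms with $p\in D_\xi$ contribute at most $2\tau M$ to the difference, and so do the remaining terms. Finally, $4\tau M<\eps$.
\end{proof}

\section{Convex sets}

The space of Theorem~\ref{th.convex} has the fibre $V=\ell_\infty^3$, with coordinates indexed by $3=\{0,1,2\}$. For a map $\pi:3\to3$ put $S_\pi v=v\circ\pi$, and let
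$$\calS=\{S_\pi:\pi\text{ is not injective}\}.$$
This set is closed under products. Let $R_n=S_\pi$, where $\pi$ is constant with value $n\bmod3$. Let $X$ be the resulting space of sections. By \eqref{eq.Q},
\begin{equation}\label{eq.three}
Q_{\alpha\beta}\in\calS\cup\{0\}\quad\text{for }\alpha\ne\beta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.convex}]
Each $Q_{p\beta}$ preserves coordinatewise products, so $X$ is a closed subalgebra of $\ell_\infty(B\times3)$. It does not contain the unit $\mathbf1$, because $B$ is not compact. The closed unital subalgebra $X\oplus\RR\mathbf1$ is isometric to $C(K)$, where $K$ is its space of characters. By Proposition~\ref{pr.dual}, each functional on it is an absolutely convergent combination of characters, namely of the evaluations at points of $B\times3$ and the character with kernel $X$. So every Radon measure on $K$ is purely atomic, which means that $K$ is scattered \cite{PS}.

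\begin{claim}
$C(K)$ has no convex right-separated $\omega_1$-sequence.
\end{claim}

\begin{proof}
Suppose $(x_\xi+c_\xi\mathbf1)_{\xi<\omega_1}$ is such a sequence, with $x_\xi\in X$. Separate each term from the later ones by a functional of norm $1$. Passing to a subsequence, we may assume that the separation is always by at least $2\eps$, for a fixed $\eps>0$, and that any two $c_\xi$ differ by less than $\eps$. The restrictions $\mu_\xi$ of these functionals to $X$ then satisfy
\begin{equation}\label{eq.sep}
\mu_\xi(x_\eta)\le\mu_\xi(x_\xi)-\eps\quad\text{for }\xi<\eta.
\end{equation}

For any $v\in V$ and $\psi\in V^*=\ell_1^3$ there is $S\in\calS$ with $\psi(Sv)\ge\psi(v)$. Indeed, fix coordinates $k^+$ and $k^-$ at which $v$ is largest and smallest. Put $\pi(k)=k^+$ if the $k$th coefficient of $\psi$ is nonnegative, and $\pi(k)=k^-$ otherwise. Then $\pi$ takes at most two values, and $S=S_\pi$ works.

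Represent $\mu_\xi$ by $(\psi_{\xi,p})_p$, and choose $S_{\xi,\alpha}$ in this way for $x_\xi(\alpha)$ and $\psi_{\xi,\alpha}$. For every $\gamma$, the number \eqref{eq.main} is at least $\mu_\xi(x_\xi)$. Proposition~\ref{pr.main} now gives $\xi<\eta$ violating \eqref{eq.sep}.
\end{proof}

Let $q=(1,2,3)\in V$ and $w_\beta=u_\beta(q)$. Then $w_\beta(\beta)=q$. By \eqref{eq.three}, $w_\beta(\alpha)$ has two equal coordinates whenever $\alpha\ne\beta$. In particular, the $w_\beta$ are distinct.

\begin{claim}
The set $\{w_\beta:\beta<\omega_1\}$ has no weak accumulation point in $C(K)$.
\end{claim}

\begin{proof}
Otherwise $w_\beta$ converges weakly to some $x$ along a nonprincipal ultrafilter on $\omega_1$. Since $X$ is weakly closed, $x\in X$. The convergence holds at each point of $B$, so
\begin{equation}\label{eq.equal}
x(\alpha)\text{ has two equal coordinates for every }\alpha<\omega_1.
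\end{equation}
Let $r\in2^\omega$ be the limit of $r_\beta$ along the same ultrafilter. For each $n$ we have $r_\beta\rs n=r\rs n$ for almost all $\beta$, and therefore $x(r\rs n)=R_nq$.

These vectors have norm at least $1$, and $x$ vanishes at infinity. So the nodes $r\rs n$ lie in a compact subset of $B$ and have an accumulation point. This point belongs to each of the closed sets $C_{r\rs n}$. Hence it is an ordinal $\alpha$ with $r_\alpha=r$. Now $r\rs n\to\alpha$, and \eqref{eq.section} gives
$$\|R_nq-R_nx(\alpha)\|\to0.$$
Letting $n$ run through each residue class modulo $3$, we get $x(\alpha)=q$. This contradicts \eqref{eq.equal}.
\end{proof}

This proves (1) and (2). For (3), let $\sigma_\alpha(x)$ be the mean of the three coordinates of $x(\alpha)$, for $x\in X\oplus\RR\mathbf1$. Let $v_0,v_1,v_2$ be the unit vector basis of $V$. By \eqref{eq.three}, the three numbers $\sigma_\alpha(u_\beta(v_j))$, $j<3$, are all positive if and only if $\alpha=\beta$. So $\{\sigma_\alpha:\alpha<\omega_1\}$ is an uncountable weak$^*$ discrete subset of the dual ball.

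For (4), let $v,v'$ be an orthonormal basis of the plane orthogonal to $(1,1,1)$ in Euclidean $3$-space. Define
$$y_\beta=(u_\beta(v),u_\beta(v')),\qquad
\Phi_\alpha(x,x')=\tfrac12\bigl(\langle v,x(\alpha)\rangle+\langle v',x'(\alpha)\rangle\bigr).$$
Then $\Phi_\alpha(y_\alpha)=1$. Let $\alpha\ne\beta$. If $Q_{\alpha\beta}=0$, then $\Phi_\alpha(y_\beta)=0$. Otherwise $Q_{\alpha\beta}=S_\pi\in\calS$. As $S_\pi$ fixes $(1,1,1)$, we have
$$\Phi_\alpha(y_\beta)=\tfrac12(\operatorname{tr}S_\pi-1).$$
The trace of $S_\pi$ is the number of fixed points of $\pi$, which is $0$, $1$ or $2$. So $(y_\alpha,\Phi_\alpha)_{\alpha<\omega_1}$ is $\frac12$-biorthogonal.
\end{proof}

\section{Biorthogonal systems}

For Theorem~\ref{th.bio} we take $V=\ell_2$ and identify it with its dual. We need operators whose linear span approximates the identity on each single vector, but not on every pair of vectors. Such operators are known \cite{LW,KLP}. We include a short verification for one choice of parameters.

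\begin{prop}\label{pr.LW}
There are rank one projections $E_n$ $(n<\omega)$ on $\ell_2$ such that
\begin{enumerate}
\item $E_nE_k=0$ for $n\ne k$;
\item if $\psi,v\in\ell_2$ and $\langle\psi,E_nv\rangle=0$ for all $n$, then $\langle\psi,v\rangle=0$;
\item there are $\psi^1,\psi^2,v^1,v^2\in\ell_2$ with
$$\sum_{i=1}^2\langle\psi^i,v^i\rangle=1\quad\text{and}\quad\sum_{i=1}^2\langle\psi^i,E_nv^i\rangle=0\ \text{ for all }n.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\mathbf e_n)_{n<\omega}$ be the unit vector basis. Put $a_{2k}=2\cdot16^{k+1}$ and $a_{2k+1}=16^{k+1}$ for $k<\omega$. Terms with index $-1$ are read as $0$. Let
$$d_n=\mathbf e_n+a_n\mathbf e_{n+1}-a_{n-1}\mathbf e_{n-1}.$$
Put $(g_n,h_n)=(\mathbf e_n,d_n)$ for even $n$ and $(g_n,h_n)=(d_n,\mathbf e_n)$ for odd $n$. Since $\langle d_n,d_{n+1}\rangle=0$, inspection of the supports shows that $\langle h_n,g_k\rangle$ is $1$ for $n=k$ and $0$ otherwise. So the operators $E_nv=\langle h_n,v\rangle g_n$ are projections satisfying (1).

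Given $\psi,v\in\ell_2$, put $z_n=\psi_n$ for even $n$ and $z_n=v_n$ for odd $n$. Then
\begin{equation}\label{eq.tele}
\langle\psi,E_nv\rangle=\psi_nv_n+a_nz_nz_{n+1}-a_{n-1}z_{n-1}z_n.
\end{equation}
If all these numbers vanish, summing them gives $a_nz_nz_{n+1}\to-\langle\psi,v\rangle$. Suppose this limit is not $0$. Then $z_n\ne0$ for large $n$, and the ratio of consecutive terms, $a_{n+1}z_{n+2}/(a_nz_n)$, tends to $1$. Hence $z_{2k+2}/z_{2k}\to2$, which is impossible because $(z_n)$ is bounded. This proves (2).

For (3), note that $1/a_n\le2^{-n}2^{-n-1}$. So we can choose vectors $\zeta_n=(\zeta_n^1,\zeta_n^2)$ in the Euclidean plane, one after another, with
$$|\zeta_n|=2^{-n}\quad\text{and}\quad\langle\zeta_n,\zeta_{n+1}\rangle=-1/a_n.$$
Put $\psi^i_n=\zeta^i_n$ for even $n$, and $v^i_n=\zeta^i_n$ for odd $n$ and for $n=0$. Let all other coordinates be $0$. Then $\sum_i\psi^i_nv^i_n$ is $1$ for $n=0$ and $0$ for $n>0$. This and \eqref{eq.tele} give (3).
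\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.bio}]
Let $\calS=\{0\}\cup\{E_n/\|E_n\|:n<\omega\}$, let $R_n=0$ for all $n$, and let $X$ be the space of sections. By \eqref{eq.Q} and Proposition~\ref{pr.LW}(1), for $\alpha\ne\beta$ the operator $Q_{\alpha\beta}$ is a scalar multiple of some $E_n$. So by Proposition~\ref{pr.LW}(3),
$$y_\beta=(u_\beta(v^1),u_\beta(v^2)),\qquad
\Phi_\alpha(x,x')=\langle\psi^1,x(\alpha)\rangle+\langle\psi^2,x'(\alpha)\rangle$$
form an uncountable biorthogonal system in $X\times X$.

Suppose that $(x_\xi,\mu_\xi)_{\xi<\omega_1}$ is a biorthogonal system in $X$. Represent $\mu_\xi$ by $(\psi_{\xi,p})_p$, and consider the countable sets
$$A_\xi=\{\alpha<\omega_1:\psi_{\xi,\alpha}(x_\xi(\alpha))\ne0\}.$$

Assume first that their union is bounded in $\omega_1$. Apply Proposition~\ref{pr.main} with $\eps=1$, with $\gamma$ above this union, and with all $S_{\xi,\alpha}=0$. The number \eqref{eq.main} is then $\mu_\xi(x_\xi)=1$, whereas $\mu_\xi(x_\eta)=0$. This is a contradiction.

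So the union is unbounded. Passing to a subsequence, we may choose $\alpha_\xi\in A_\xi$ with $\alpha_\xi\ge\xi$ for every $\xi$. By Proposition~\ref{pr.LW}(2) there are $T_\xi\in\calS$ with $\psi_{\xi,\alpha_\xi}(T_\xi x_\xi(\alpha_\xi))\ne0$. Passing to a further subsequence, we may assume that all these numbers have absolute value at least $2\eps$, for some $\eps>0$.

Let $\gamma=\gamma_0$ be given by Proposition~\ref{pr.main} for this sequence and this $\eps$. Put $S_{\xi,\alpha}=0$ unless $\xi>\gamma$ and $\alpha=\alpha_\xi$. For $\xi>\gamma$, the two choices $S_{\xi,\alpha_\xi}=0$ and $S_{\xi,\alpha_\xi}=T_\xi$ give values of \eqref{eq.main} at distance at least $2\eps$. Choose one whose value has absolute value at least $\eps$. The proposition gives $\xi<\eta$ with $\mu_\xi(x_\eta)\ne0$, again a contradiction.
\end{proof}

\section{Convex sets vs weakly closed sets}

This section is in ZFC. We use the standard fact that a topological space fails to be hereditarily Lindel\"of exactly when it has an $\omega_1$-sequence in which each term has a neighbourhood containing no later term.

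\begin{proof}[Proof of Theorem~\ref{th.powers}]
Closed convex sets are weakly closed. Hence a weakly hereditarily Lindel\"of space has the convex Kunen--Shelah property.

Conversely, suppose that all finite powers of $X$ have this property. The same is then true of each $X^k$ in place of $X$, so it suffices to show that $X$ is weakly hereditarily Lindel\"of. Suppose it is not. After passing to a subsequence and rescaling, we have vectors $x_\alpha$ $(\alpha<\omega_1)$ of norm at most $\frac12$, operators $T_\alpha$ of norm at most $1$ from $X$ into Euclidean spaces, and $\eps>0$ such that
\begin{equation}\label{eq.right}
|T_\alpha(x_\beta-x_\alpha)|\ge\eps\quad\text{for }\alpha<\beta.
\end{equation}
We shall approximate $x_\alpha$ by an average of terms of the sequence whose variance under $T_\alpha$ is almost maximal, and then increase this variance by almost $\eps^2$.

For $\rho>0$, an \emph{$(\alpha,\rho)$-list} is a nonempty finite sequence $\lambda=(\beta_j)_{j<n}$ in $[\alpha,\omega_1)$, with repetitions allowed, such that
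$$\Bigl\|\frac1n\sum_{j<n}(x_{\beta_j}-x_\alpha)\Bigr\|<\rho.$$
The one-term sequence $(\alpha)$ is an example. For such a list put
$$E_\alpha(\lambda)=\frac1n\sum_{j<n}|T_\alpha(x_{\beta_j}-x_\alpha)|^2\in[0,1].$$
Let $M_\alpha(\rho)$ be the supremum of $E_\alpha$ over all $(\alpha,\rho)$-lists, and put $\tau=\eps^2/6$. The function $M_\alpha$ is monotone and bounded, so it has a limit as $\rho\to0$. Hence there are a rational $\rho_\alpha\in(0,\tau)$ and an $(\alpha,\rho_\alpha)$-list $\lambda_\alpha=(\beta_{\alpha,j})_{j<n_\alpha}$ with
\begin{equation}\label{eq.max}
M_\alpha(2\rho_\alpha)<E_\alpha(\lambda_\alpha)+2\tau.
\end{equation}
Choose an uncountable $\Gamma$ on which $\rho_\alpha=\rho$ and $n_\alpha=n$ are constant. For $\alpha\in\Gamma$ put
$$y_{\alpha,j}=x_{\beta_{\alpha,j}}-x_\alpha,\qquad\bar y_\alpha=\frac1n\sum_{j<n}y_{\alpha,j}.$$
Thus $\|y_{\alpha,j}\|\le1$ and $\|\bar y_\alpha\|<\rho$.

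The sequence $(x_\alpha,y_{\alpha,0},\dots,y_{\alpha,n-1})_{\alpha\in\Gamma}$ is not convex right-separated in $X^{n+1}$. So there are $\alpha\in\Gamma$ and $\gamma_0,\dots,\gamma_{k-1}\in\Gamma$ above $\alpha$, not necessarily distinct, such that
\begin{equation}\label{eq.avg}
\Bigl\|\frac1k\sum_{l<k}x_{\gamma_l}-x_\alpha\Bigr\|<\rho,\qquad
\Bigl\|\frac1k\sum_{l<k}y_{\gamma_l,j}-y_{\alpha,j}\Bigr\|<\rho\quad(j<n).
\end{equation}
Let $\lambda$ be the concatenation of $\lambda_{\gamma_0},\dots,\lambda_{\gamma_{k-1}}$. By the first inequality in \eqref{eq.avg} and the bounds $\|\bar y_{\gamma_l}\|<\rho$, it is an $(\alpha,2\rho)$-list. Put $d_l=T_\alpha(x_{\gamma_l}-x_\alpha)$. By \eqref{eq.right} we have $\eps\le|d_l|\le1$. Therefore
\begin{align*}
E_\alpha(\lambda)&=\frac1{kn}\sum_{l,j}|d_l+T_\alpha y_{\gamma_l,j}|^2\\
&=\frac1k\sum_l\bigl(|d_l|^2+2\langle d_l,T_\alpha\bar y_{\gamma_l}\rangle\bigr)+\frac1{kn}\sum_{l,j}|T_\alpha y_{\gamma_l,j}|^2\\
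&\ge\eps^2-2\rho+\frac1n\sum_j\Bigl|T_\alpha\Bigl(\frac1k\sum_ly_{\gamma_l,j}\Bigr)\Bigr|^2\\
&\ge\eps^2-4\rho+E_\alpha(\lambda_\alpha).
\end{align*}
The third line uses the convexity of the squared norm. The last uses \eqref{eq.avg} and the inequality $|s|^2\ge|t|^2-2|s-t|$ for $|s|,|t|\le1$. Since $\eps^2-4\rho>2\tau$, this contradicts \eqref{eq.max}.

Finally, if $X\times X$ embeds into $X$, then so does every $X^k$. The convex Kunen--Shelah property is an isomorphic invariant that passes to closed subspaces, so in this case (c) implies (a).
\end{proof}

\begin{rem}
The exponent $n+1$ in this proof depends on the given sequence. By Theorem~\ref{th.convex}, the convex Kunen--Shelah property of $X$ alone need not make $X$ weakly hereditarily Lindel\"of. We do not know whether the property of $X\times X$ is enough.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BV}
J. M. Borwein and J. D. Vanderwerff, \emph{Constructible convex sets}, Set-Valued Anal. \textbf{12} (2004), 61--77.

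\bibitem{BK}
C. Brech and P. Koszmider, \emph{On biorthogonal systems whose functionals are finitely supported}, Fund. Math. \textbf{213} (2011), 43--66.

\bibitem{GJMMP}
A. S. Granero, M. Jim\'enez, A. Montesinos, J. P. Moreno and A. Plichko, \emph{On the Kunen--Shelah properties in Banach spaces}, Studia Math. \textbf{157} (2003), 97--120.

\bibitem{KLP}
A. Katavolos, M. S. Lambrou and M. Papadakis, \emph{On some algebras diagonalized by M-bases of $\ell^2$}, Integral Equations Operator Theory \textbf{17} (1993), 68--94.

\bibitem{LW}
D. R. Larson and W. R. Wogen, \emph{Reflexivity properties of $T\oplus0$}, J. Funct. Anal. \textbf{92} (1990), 448--467.

\bibitem{Lo}
F. Lopez, \emph{Banach spaces from a construction scheme}, J. Math. Anal. Appl. \textbf{446} (2017), 426--435.

\bibitem{LAT}
J. L\'opez-Abad and S. Todorcevic, \emph{Generic Banach spaces and generic simplexes}, J. Funct. Anal. \textbf{261} (2011), 300--386.

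\bibitem{Neg}
S. Negrepontis, \emph{Banach spaces and topology}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 1045--1142.

\bibitem{PS}
A. Pe{\l}czy\'nski and Z. Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. \textbf{18} (1959), 211--222.

\bibitem{Sh}
S. Shelah, \emph{Uncountable constructions for B.A., e.c. groups and Banach spaces}, Israel J. Math. \textbf{51} (1985), 273--297.

\bibitem{TPairs}
S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{TPP}
S. Todorcevic, \emph{Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., Providence, 1989.

\bibitem{TBio}
S. Todorcevic, \emph{Biorthogonal systems and quotient spaces via Baire category methods}, Math. Ann. \textbf{335} (2006), 687--715.

\bibitem{TWalks}
S. Todorcevic, \emph{Walks on ordinals and their characteristics}, Progr. Math. 263, Birkh\"auser, Basel, 2007.

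\bibitem{TCS}
S. Todorcevic, \emph{A construction scheme for non-separable structures}, Adv. Math. \textbf{313} (2017), 564--589.

\end{thebibliography}
\end{document}
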